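# Dispersive shock waves in periodic lattices of arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study dam breaks between two nonlinear periodic eigenmodes of the defocusing nonlinear Schrödinger (NLS) equation with a periodic potential. Yang, Chandramouli and Kevrekidis described this problem for deep lattices, using a formal tight-binding reduction and simulations. For weak jumps, we remove the restriction on the depth and prove error bounds. The solution converges to two counterpropagating step solutions of the Korteweg–de Vries (KdV) equation, whose coefficients are explicit cell averages. This holds for every smooth periodic potential when the dispersion coefficient is nonzero, even if the initial transition is only a few sites wide. We also prove that the nonlinear coefficient is positive for every symmetric single-well lattice, so that the dispersive shock wave travels into the lower state. For a deep potential $V_0\sin^2x$, its polarity reverses at least twice as the chemical potential $\mu$ grows. The last reversal, at $\mu=V_0^2/16+O(V_0)$, is absent from the tight-binding model.

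## I. Introduction

Dispersive shock waves (DSWs) are the expanding wavetrains that replace shocks when wave breaking is resolved by dispersion [1,2]. In waveguide arrays [3] and in condensates held in optical lattices [4], they propagate through a periodic medium, which alters both the dispersion and the effective nonlinearity. The standard model for these systems is the NLS equation with a periodic potential.

Yang, Chandramouli and Kevrekidis [5] posed the generalized Riemann problem for this model, in which two periodic eigenmodes are joined across a few sites. They reduced it to a dam break for the discrete NLS (DNLS) equation [6,7], applied modulation theory and a KdV reduction to the latter, and compared the outcome with simulations. That approach requires a deep lattice and a single occupied band, and it provides no error bound.

The related rigorous results concern other regimes. The tight-binding approximation has been justified for localized data in deep lattices [8,9]. The KdV limit is known for the NLS equation without a potential [10–12], and for smooth localized waves in a spatially periodic Boussinesq model [13], which is the closest antecedent of our construction. For Fermi–Pasta–Ulam chains, long-wave limits cover counterpropagating waves [14], rough decaying data [15] and smooth profiles with nonzero limits [16]. To our knowledge, none of these results covers a sharp step in a periodic medium.

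In this work, we treat the continuum problem directly. Writing the jump in chemical potential as $2\epsilon^2$, we obtain the following at any lattice depth.

1. Two KdV step solutions describe the dam break for $t\le T\epsilon^{-3}$, with $T$ arbitrary. The plateau between them persists up to times of order $\epsilon^{-6}$ (Theorem 1).
2. The modulation equations are genuinely nonlinear at every rest state of every symmetric single-well lattice (Proposition 1).
3. The dispersion coefficient has a closed form. It shows that weak DSWs are always dark in shallow sinusoidal lattices, while in deep ones they pass from dark to bright and back (Proposition 2).

Section II introduces the model and the data. Section III derives the coefficients and an approximate solution. Section IV proves the main theorem and describes the wave patterns, and Sec. V concludes. The Appendix proves the KdV estimate needed for sharp steps.

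## II. Model description and initial condition

### A. Model description

Let $V$ be real, smooth and $L$-periodic, and consider
$$i\psi_t=-\psi_{xx}+V(x)\psi+|\psi|^2\psi. \tag{1}$$
Where $\psi\ne0$, the density $\rho=|\psi|^2$ and velocity $v=\operatorname{Im}(\psi_x/\psi)$ satisfy
$$\rho_t+J_x=0,\quad v_t+M_x=0,\qquad J=2\rho v,\quad M=V+\rho+v^2-\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}. \tag{2}$$
With $p=\rho_x$ and $U=(\rho,p,v)$, the fluxes derive from an energy density:
$$H(U)=\frac{p^2}{4\rho}+\rho v^2+\frac{\rho^2}{2},\qquad J=H_v,\qquad M=V+H_\rho-\partial_xH_p. \tag{3}$$
We write $\langle\cdot\rangle$ for the average over a period and $\|\cdot\|$ for the $L^2(\mathbb R)$ norm. Primes denote spatial derivatives.

### B. Nonlinear eigenmodes and initial condition

Let $\nu$ be the bottom of the spectrum of $-\partial_x^2+V$. For each $\mu>\nu$, the equation
$$-u''+Vu+u^3=\mu u \tag{4}$$
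has a unique positive periodic solution $u_\mu$. Its density minimizes the strictly convex functional $\langle H(\rho,\rho',0)+(V-\mu)\rho\rangle$. Set
$$\rho_0=u_\mu^2,\quad w=\frac1{2\rho_0},\quad \sigma=\frac{\rho_0'}{\rho_0},\quad \eta=\partial_\mu\rho_0,\quad g=\frac{\eta}{\rho_0},\quad a=\langle\eta\rangle,\quad b=\langle w\rangle. \tag{5}$$

The linearization of $M$ about $\rho_0$ is the self-adjoint operator
$$\mathcal Ln=n-w(n'-\sigma n)',\qquad \langle n\mathcal Ln\rangle=\langle n^2+w(n'-\sigma n)^2\rangle. \tag{6}$$
Since $\mathcal L\ge1$, the eigenmode depends smoothly on $\mu$, and $\mathcal L\eta=1$. Equivalently,
$$(\rho_0g')'=2\rho_0(\rho_0g-1). \tag{7}$$
The maximum principle gives $1/\max\rho_0\le g\le1/\min\rho_0$. In particular, $a>0$.

Fix a smooth function $0\le\chi\le1$ that equals $1$ on $(-\infty,-1]$ and $0$ on $[1,\infty)$. Let $\mu_\mp=\mu\pm\epsilon^2$ and $u^\mp=u_{\mu_\mp}$. The generalized Riemann data are
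$$\psi(x,0)=\chi(x/\ell)\,u^-(x)+\big(1-\chi(x/\ell)\big)\,u^+(x),\qquad 1\le\ell\le1/\epsilon. \tag{8}$$
A fixed width $\ell$ corresponds to the setting of [5].

Subtracting $\chi u^-e^{-i\mu_-t}+(1-\chi)u^+e^{-i\mu_+t}$ from $\psi$ leaves a semilinear Schrödinger equation in $H^k(\mathbb R)$, for every $k\ge1$. By the standard local theory, a unique smooth solution exists for as long as $\|\psi\|_\infty$ stays bounded.

## III. Dispersive hydrodynamics at arbitrary depth

### A. The one-phase modulation equations and genuine nonlinearity

For $(m,j)$ near $(\mu,0)$, the implicit function theorem gives periodic steady states of (2) with $M\equiv m$ and $J\equiv j$. We denote these nonlinear Bloch waves by $\rho=R(x;m,j)$ and $v=K(x;m,j)=j/(2R)$.

They are critical points of $\langle m\rho+jv-H-V\rho\rangle$. The critical value $P(m,j)$ is therefore even in $j$ and satisfies $\nabla P=(\langle R\rangle,\langle K\rangle)$. Averaging (2) gives the modulation system
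$$\partial_t\nabla P(m,j)+\partial_x(j,m)=0. \tag{9}$$

At $(\mu,0)$, the Hessian of $P$ is $Q=\operatorname{diag}(a,b)$. The characteristic speeds are $\pm c$, with eigenvectors $r_\pm$, where
$$c=(ab)^{-1/2},\qquad r_\pm=(1,\pm ca).$$
This system and its sound speed are known, in other variables, from the hydrodynamics of lattice condensates [17–19].

The derivatives of the fast speed along $r_+$ and $r_-$ are, respectively,
$$\beta=-\frac c2\Big(\frac{a_\mu}{a}+3\frac{b_\mu}{b}\Big),\qquad \gamma=-\frac c2\Big(\frac{a_\mu}{a}-\frac{b_\mu}{b}\Big). \tag{10}$$
Indeed, $P_{mmm}=a_\mu$, $P_{mjj}=b_\mu$ and $r_\pm\cdot Qr_\pm=2a$, so that
$$\nabla^3P(r_\pm,r_\pm,r_\pm)=-\frac{2a\beta}{c},\qquad \nabla^3P(r_\pm,r_\pm,r_\mp)=-\frac{2a\gamma}{c}. \tag{11}$$
Genuine nonlinearity means $\beta\neq0$. It is not automatic, because $a_\mu$ and $b_\mu$ have opposite signs.

**Proposition 1.** *If $V$ is even and nondecreasing on $[0,L/2]$, then $\beta>0$ for every $\mu>\nu$.*

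*Proof.* We have $b_\mu=-\langle wg\rangle$. Also, $a$ is the maximum over $n$ of $\langle2n-n^2-\frac12\rho_0((n/\rho_0)')^2\rangle$, attained at $n=\eta$. Differentiating in $\mu$ at fixed $n$ gives $a_\mu=\frac32\langle\rho_0gg'^2\rangle$. Testing (7) against $g^2$ turns this into $a_\mu=\frac32\langle g\eta(1-\eta)\rangle$. Thus $\beta>0$ is equivalent to
$$\langle g\eta(1-\eta)\rangle<2a\,\langle wg\rangle/b. \tag{12}$$

Symmetric decreasing rearrangement does not increase the energy of $u_\mu$. By uniqueness, $\rho_0$ is even and nonincreasing on $[0,L/2]$. On this half-period, use the coordinate $y=\int_0^x dx/\rho_0\in[0,Y]$. Equation (7) becomes
$$g_{yy}=2\rho_0^3(g-1/\rho_0),\qquad g_y(0)=g_y(Y)=0.$$
Suppose that $g_y<0$ on a maximal interval. Then $g-1/\rho_0$ is nonpositive at its left end and strictly decreasing inside it. Hence $g_y$ cannot return to zero, which is a contradiction. So $g_y\ge0$.

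Put $h=\rho_0\min(\eta,1)$ and $I(y)=\int_0^yh\,dy$. We claim that $I(y)\ge yh(y)/2$. At points of $[0,y]$ where $\eta\ge1$, we have $h=\rho_0\ge h(y)$. On a component $(y_1,y_2)$ of $\{\eta<1\}\cap(0,y)$, the function $g$ is positive and concave, so
$$\int_{y_1}^{y_2}h\,dy=\int_{y_1}^{y_2}\rho_0^2g\,dy\ge\tfrac12(y_2-y_1)\,h(y_2).$$
Moreover $h(y_2)\ge h(y)$, because either $y_2=y$ or $\eta(y_2)=1$. Summing proves the claim.

It follows that $I/y^2$ is nonincreasing, and therefore
$$I(Y)-I(y)\le I(Y)(1-y^2/Y^2)\le2I(Y)(1-y/Y).$$
Since $g_y\ge0$, we obtain
$$\int_0^Ygh\,dy=g(0)I(Y)+\int_0^Yg_y\,[I(Y)-I]\,dy\le\frac{2I(Y)}{Y}\int_0^Yg\,dy.$$
Finally, $\rho_0\eta(1-\eta)<h$, $I(Y)\le aL/2$ and $Y^{-1}\int_0^Yg\,dy=\langle wg\rangle/b$. These give (12). ∎

### B. Linear dispersion relation of long waves

For a periodic function $f$ and an envelope $A$, we have
$$\mathcal L(fA)=(\mathcal Lf)A+(\mathcal L_1f)A_x-wfA_{xx},\qquad \mathcal L_1f=-(wf)'-wf',$$
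and $\mathcal L_1$ is antisymmetric. We linearize (2) about $(\rho_0,0)$ and seek perturbations of $(\rho,M,J)$ in the form $\sum_{i\ge0}(n_i,m_i,j_i)\,\partial_x^iA$. The coefficients are periodic, and $A_t=-cA_x+\alpha A_{xxx}+\cdots$. This corresponds to the dispersion relation $\omega=c\kappa+\alpha\kappa^3+\cdots$.

With negative indices omitted, the equations for $i\le3$ are
$$\begin{aligned} j_i'&=cn_{i-1}-j_{i-1}-\alpha n_{i-3},\\ m_i'&=cwj_{i-1}-m_{i-1}-\alpha wj_{i-3},\\ m_i&=\mathcal Ln_i+\mathcal L_1n_{i-1}-wn_{i-2}.\end{aligned} \tag{13}$$
We start from $(n_0,m_0,j_0)=(\eta,1,ca)$. Define periodic functions $F$ and $G$ by
$$F'=\frac\eta a-1,\qquad G'=\frac wb-1,\qquad \langle G\rangle=0,\qquad\langle F\rangle=\langle F'G\rangle. \tag{14}$$
The equations for $i=1$ are solved by
$$j_1=caF,\qquad m_1=G,\qquad n_1=\mathcal L^{-1}(G-\mathcal L_1\eta).$$

For $i=2$, we need $j_2'=c(n_1-aF)$ and $m_2'=wF/b-G$. Both right sides have zero mean, since $\langle n_1\rangle=\langle\eta G\rangle=a\langle F\rangle$ and $\langle(1+G')F\rangle=0$. We take $\langle m_2\rangle=0$, and the last line of (13) then determines $n_2$.

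For $i=3$, the solvability conditions are
$$\frac{\langle n_2\rangle}{a}-\frac{\langle j_2\rangle}{ca}=\frac\alpha c,\qquad \frac{\langle(1+G')j_2\rangle}{ca}=\frac\alpha c. \tag{15}$$
Their difference fixes the free constant in $j_2$, and their sum fixes $\alpha$. To evaluate the sum, use
$$\langle n_2\rangle=\langle\eta\mathcal Ln_2\rangle=-a\langle Fm_2'\rangle+\langle n_1\mathcal L_1\eta\rangle+\langle w\eta^2\rangle$$
and $\langle G'j_2\rangle=-\langle Gj_2'\rangle$. The result is
$$\alpha=\frac c2\left[\frac{\langle w\eta^2\rangle-\langle n_1\mathcal Ln_1\rangle}{a}+2\langle FG\rangle-\frac{\langle wF^2\rangle}{b}\right]. \tag{16}$$
For $V=0$, we recover the bulk values $c^2=2\mu$, $\alpha=1/(2c)$ and $\beta=-3\gamma=3c/(2\mu)$.

**Proposition 2.** *(a) For every $V$, $\alpha>0$ when $\mu-\nu$ is small enough.*

*(b) Let $V=V_0\sin^2x$ with $V_0\ge0$. For $\mu\ge\max(2V_0,12)$, with an absolute implied constant,*
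$$64\mu^2\alpha/c=16\mu-V_0^2+O\big(1+V_0+V_0^3/\mu\big). \tag{17}$$

*Proof.* Since $\sigma'=2u_\mu''/u_\mu-\sigma^2/2$, evaluation at the extrema of $\sigma$ shows that a bound on $u_\mu''/u_\mu$ bounds both $\sigma$ and $\sigma'$.

(a) Equation (4) gives $\rho_0\le\mu-\min V$ and $\langle\rho_0\rangle\le\mu-\nu$. As $\mu\downarrow\nu$, therefore, $\sigma$ and $\max\rho_0/\min\rho_0$ stay bounded. By (7), $\eta$ is bounded above and away from zero, and $g'$ is bounded. Hence $F$ and $G$ are bounded too.

With $\varphi=n_1/\rho_0$, integration by parts gives
$$\begin{aligned}\langle w\eta^2-n_1\mathcal Ln_1\rangle&=\langle w\eta^2+n_1\mathcal Ln_1-2n_1(G-\mathcal L_1\eta)\rangle\\&=\big\langle\tfrac12\rho_0(\varphi'+g)^2+n_1^2-n_1(g'+2G)\big\rangle\\&\ge\tfrac12(\min\rho_0)\langle g\rangle^2-\tfrac14\langle(g'+2G)^2\rangle.\end{aligned}$$
The first term on the last line is comparable to $1/\langle\rho_0\rangle$. Thus $\alpha/c\to+\infty$.

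(b) The functions $u=(\mu-V\pm3)^{1/2}$ satisfy $|u''/u|\le3$, so they are super- and subsolutions of (4). Hence $|\rho_0-\mu+V|\le3$. It follows that $\sigma,\sigma'=O(1)$, that $w,w'=O(1/\mu)$, and that $G$ is bounded in $C^2$.

Applying (6) to $\mathcal L(\eta-1)=-w\sigma'$ gives $\eta-1=O(1/\mu)$ and $\eta'=O(\mu^{-1/2})$ in $L^2(0,\pi)$. Consequently $F$, $\mathcal L_1\eta$, $\mathcal LG-G$ and $n_1-G$ are all $O(1/\mu)$ in that norm. Equation (16) becomes
$$2\alpha/c=b-\langle G^2\rangle+O\big(\mu^{-1}\|G\|_\infty+\mu^{-2}\big).$$
From $\rho_0=\mu-V+O(1)$ we also find
$$b=\frac1{2\mu}+O\Big(\frac{1+V_0}{\mu^2}\Big),\qquad G=-\frac{V_0\sin2x}{4\mu}+O\Big(\frac{V_0^2}{\mu^2}+\frac1\mu\Big).$$
Substitution yields (17). ∎

### C. Weakly nonlinear reduction

Let $X=\epsilon x$, $s=\epsilon t$ and $\tau=\epsilon^3t$. We call a smooth function $A(\xi,\tau)$ a *step profile* if $A-(\chi-\frac12)$ is a Schwartz function of $\xi$, smoothly in $\tau$. Given two step profiles, we evaluate $A$ at $\xi=X-cs$ and $B$ at $\xi=X+cs$.

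Define the slow fields by
$$\begin{gathered}(m-\mu,j)=(\epsilon^2A+\epsilon^4Z_+)\,r_++(\epsilon^2B+\epsilon^4Z_-)\,r_-,\\ Z_+=\frac{\gamma}{4c}\big(2AB+B^2-\tfrac34\big),\qquad Z_-=\frac{\gamma}{4c}\big(2AB+A^2-\tfrac34\big),\end{gathered} \tag{18}$$
and the approximate solution by
$$\begin{aligned}\tilde\rho&=R(x;m,j)+\sum_{i=1}^2\epsilon^{2+i}n_i\,\partial_X^i(A+B),\\ \tilde v&=K(x;m,j)+w\sum_{i=1}^2\epsilon^{2+i}j_i\,\partial_X^i(A-B).\end{aligned} \tag{19}$$
Both $Z_+$ and $Z_-$ vanish when $A=B=\pm\frac12$. Thus (19) matches the two eigenmodes in (8) exactly at infinity.

The relevant amplitude equations are
$$\begin{aligned}A_\tau+(\beta A-\gamma/2)A_\xi-\alpha A_{\xi\xi\xi}&=0,\\ B_\tau-(\beta B+\gamma/2)B_\xi+\alpha B_{\xi\xi\xi}&=0.\end{aligned} \tag{20}$$
The drift $\gamma/2$ arises because each wave travels on the far-field value of the other.

Write $\mathrm{Res}=(\tilde\rho_t+\tilde J_x,\ \tilde v_t+\tilde M_x)$ and $\|(f_1,f_2)\|_*=\|f_1\|_{H^1}+\|f_2\|$. Let $\mathcal D$ be the sum of $|\partial_\xi^k\partial_\tau^lA|+|\partial_\xi^k\partial_\tau^lB|$ over $l\le1$ and $1\le k+l\le6$. Constants denoted $C_0$ depend only on $V$, $\mu$ and $\chi$.

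**Lemma 1.** *(a) If $|A|+|B|+\mathcal D$ is bounded, then for small $\epsilon$,*
$$|\mathrm{Res}|+|\partial_x\mathrm{Res}_1|\le C'\epsilon^5\mathcal D,\qquad|\tilde U_t|\le C_0\epsilon^3(|A_\xi|+|B_\xi|)+C'\epsilon^4\mathcal D, \tag{21}$$
*where $C'$ depends on the profiles only through that bound.*

*(b) Suppose that $A$ and $B$ solve (20) on $[0,T]$. Then a term of size $O(\epsilon^5\mathcal D)$ can be added to (19) so that the bound on $\tilde U_t$ persists and*
$$\int_0^{T/\epsilon^3}\|\mathrm{Res}\|_*\,dt\le C'\epsilon^{5/2},$$
*with $C'$ now depending on $A$, $B$ and $T$.*

*Proof.* The residual is a smooth function of $\epsilon$, $x\bmod L$, $A$, $B$ and the derivatives listed in $\mathcal D$. It vanishes when those derivatives vanish, because (19) is then a steady state. Its Taylor remainder of order $\epsilon^k$ is therefore $O(\epsilon^k\mathcal D)$. The same holds for $\partial_x\mathrm{Res}_1$ and $\tilde U_t$. The leading term of $\tilde U_t$ is $\epsilon^3$ times a linear combination of $A_\xi$ and $B_\xi$ with periodic coefficients, which gives the second bound in (21).

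By the definition of $R$ and $K$ and the last line of (13),
$$\begin{aligned}\tilde J&=j+\sum_{i=1}^2\epsilon^{2+i}j_i\,\partial_X^i(A-B)+O(\epsilon^5),\\ \tilde M&=m+\sum_{i=1}^2\epsilon^{2+i}m_i\,\partial_X^i(A+B)+O(\epsilon^5).\end{aligned}$$
The first two lines of (13), with $i=1,2$, cancel the residual at orders $\epsilon^3$ and $\epsilon^4$. This proves (a).

Let $\mathcal R$ be the coefficient of $\epsilon^5$ in the residual. We compute its cell average at fixed slow variables. The $O(\epsilon^5)$ flux terms enter $\mathcal R$ through their derivative in the periodic variable, so they average to zero. By (15), the correctors with $i=2$ contribute $-\alpha A_{\xi\xi\xi}Qr_++\alpha B_{\xi\xi\xi}Qr_-$.

The remaining terms average to the $\epsilon^5$ coefficient of the left side of (9). By (11), its component along $Qr_+$ is
$$A_\tau+(\partial_s+c\partial_X)Z_+-\frac1{2c}\partial_s\big(\beta A^2+2\gamma AB+\gamma B^2\big).$$
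Its component along $Qr_-$ is
$$B_\tau+(\partial_s-c\partial_X)Z_--\frac1{2c}\partial_s\big(\beta B^2+2\gamma AB+\gamma A^2\big).$$
Inserting (18) gives
$$\begin{aligned}\langle\mathcal R\rangle={}&\big[A_\tau+(\beta A+\gamma B)A_\xi-\alpha A_{\xi\xi\xi}\big]Qr_+\\&+\big[B_\tau-(\beta B+\gamma A)B_\xi+\alpha B_{\xi\xi\xi}\big]Qr_-.\end{aligned} \tag{22}$$
Under (20), the brackets reduce to $\gamma(B+\frac12)A_\xi$ and $-\gamma(A-\frac12)B_\xi$. Splitting at $X=0$ and using the Schwartz decay shows that both are $O((1+s)^{-2})$ in $L^2(dX)$.

After eliminating $\tau$-derivatives by (20), $\mathcal R-\langle\mathcal R\rangle$ is a finite sum of terms $(f_1'(x),f_2'(x))\,\Pi$. Here $f_1$ and $f_2$ are periodic, and $\Pi$ is a monomial in the profiles that contains at least one derivative. Adding $-\epsilon^5(\mathcal L^{-1}f_2,\,wf_1)\,\Pi$ to $(\tilde\rho,\tilde v)$ cancels such a term up to $O(\epsilon^6\mathcal D)$. Hence
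$$\|\mathrm{Res}\|_*\le C'\big(\epsilon^{11/2}+\epsilon^{9/2}(1+\epsilon t)^{-2}\big),$$
and integration in time proves (b). ∎

## IV. Wave patterns from the generalized Riemann data

### A. Validity of the reduction

For $\alpha\ne0$ and $0<\delta\le1$, let $A^\delta$ and $B^\delta$ solve (20) with initial value $\chi(\xi/\delta)-\frac12$. These solutions are global step profiles, because the KdV flow preserves Schwartz perturbations of a step [20]. Lemma 3 below shows that they converge, as $\delta\to0$, to solutions $A^0$ and $B^0$ with the discontinuous initial value $S(\xi)=-\frac12\operatorname{sgn}\xi$.

With $\rho^\mp=(u^\mp)^2$, we compare the solution of (1) with
$$\rho_{A,B}=\frac{\rho^-+\rho^+}{2}+\frac{\rho^--\rho^+}{2}(A+B),\qquad v_{A,B}=\epsilon^2ca\,w\,(A-B). \tag{23}$$
The error is $\mathrm{Err}[A,B](t)=\|\rho-\rho_{A,B}\|+\|v-v_{A,B}\|$.

**Theorem 1.** *Let $V$ be any smooth periodic potential, let $\mu>\nu$, and let $T>0$. There are constants $C,T_0>0$ such that, for all sufficiently small $\epsilon$, the solution of (1) with data (8) exists and has no zeros for $0\le t\le T_0\epsilon^{-6}$. It has the following properties.*

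*(i) Sharp steps. If $\alpha\neq0$ and $\epsilon\ell\to0$, in particular if $\ell$ is fixed, then*
$$\sup_{0\le t\le T/\epsilon^3}\mathrm{Err}[A^0,B^0](t)=o(\epsilon^{3/2})\qquad\text{as }\epsilon\to0.$$

*(ii) Gradual steps. If $\alpha\ne0$ and $\ell=1/\epsilon$, then*
$$\sup_{0\le t\le T/\epsilon^3}\Big(\mathrm{Err}[A^1,B^1](t)+\|\rho-\rho_{A^1,B^1}\|_\infty\Big)\le C\epsilon^{5/2}.$$

*(iii) Long times. For any $\alpha$ and any $1\le\ell\le1/\epsilon$,*
$$\mathrm{Err}[S,S](t)\le C\epsilon^{3/2}(1+\epsilon^3t)^{1/2},\qquad0\le t\le T_0\epsilon^{-6}.$$

A single oscillation of the DSW has amplitude of order $\epsilon^2$ and width of order $1/\epsilon$, so its $L^2$ norm is of order $\epsilon^{3/2}$. In (i) and (ii), the error on the whole line is thus asymptotically smaller than one oscillation.

The proof needs two more lemmas. The first adapts the relative energy method of Dafermos [21], in the form used for Korteweg fluids in [22]. The potential enters the energy linearly in $\rho$, so it drops out of the relative energy. This is why no assumption on the depth or on the higher bands is needed.

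Set $D(t)=\|(\rho-\tilde\rho,v-\tilde v)\|_*$ and
$$\mathcal E=\int\big[H(U)-H(\tilde U)-\nabla H(\tilde U)\cdot(U-\tilde U)\big]\,dx.$$

**Lemma 2.** *There is $d_0>0$, depending only on $V$ and $\mu$, with the following property. While $\|\tilde U-(\rho_0,\rho_0',0)\|_\infty\le d_0$ and $D\le d_0$, the solution continues without zeros, $C_0^{-1}D\le\sqrt{\mathcal E}\le C_0D$, and*
$$\frac{d\mathcal E}{dt}\le C_0\|\tilde U_t\|_\infty\,\mathcal E+C_0\|\mathrm{Res}\|_*\sqrt{\mathcal E}. \tag{24}$$

*Proof.* Since $H^1\subset L^\infty$, a small $d_0$ keeps $\rho$ and $\tilde\rho$ in a compact subset of $(0,\infty)$. This gives the continuation. The integrand of $\mathcal E$ equals
$$\frac\rho4\Big(\frac p\rho-\frac{\tilde p}{\tilde\rho}\Big)^2+\rho(v-\tilde v)^2+2\tilde v(\rho-\tilde\rho)(v-\tilde v)+\frac12(\rho-\tilde\rho)^2.$$
It is comparable to $|U-\tilde U|^2$, because $|\tilde v|\le d_0$.

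Write $[f]=f(U)-f(\tilde U)$. Differentiation gives
$$\frac{d\mathcal E}{dt}=\int[\nabla H]\cdot(U-\tilde U)_t\,dx+\int\big([\nabla H]-\nabla^2H(\tilde U)(U-\tilde U)\big)\cdot\tilde U_t\,dx.$$
The gradient $\nabla H$ is smooth in $\rho$ and at most quadratic in $(p,v)$. The second integral is therefore bounded by $C_0\|\tilde U_t\|_\infty\mathcal E$, without any pointwise bound on $p$ or $v$.

By (2) and (3), the first integral equals
$$-\int\big([M][J]\big)_x\,dx-\int\big([H_\rho]\,\mathrm{Res}_1+[H_p]\,\partial_x\mathrm{Res}_1+[H_v]\,\mathrm{Res}_2\big)\,dx,$$
and its first term vanishes. Both $[H_p]$ and $[H_v]$ are $O(|U-\tilde U|)$, while $[H_\rho]=O(|U-\tilde U|+|U-\tilde U|^2)$. The remaining term is thus at most $C_0\|\mathrm{Res}\|_*(D+D^2)$, which proves (24). ∎

A sharp step is not a long wave, so we compare it with a step of width $\delta/\epsilon$. For this, the growth factor in (24) must stay bounded as $\delta\to0$. The Appendix proves the required estimate.

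**Lemma 3.** *Let $\alpha\ne0$. For every $T$, there is a constant $C$, independent of $\delta\in(0,1]$, such that*
$$\int_0^T\big(\|A^\delta_\xi\|_\infty+\|B^\delta_\xi\|_\infty\big)\,d\tau\le C.$$
*The limits $A^0$ and $B^0$ exist, and $\|A^\delta-A^0\|+\|B^\delta-B^0\|\le C\delta^{1/2}$ in $L^2(d\xi)$ on $[0,T]$.*

*Proof of Theorem 1.* Suppose that both profiles start from $\chi(\xi/\delta)-\frac12$, with $\epsilon\ell\le\delta$. At $t=0$, the exact and approximate solutions agree for $|x|\ge\delta/\epsilon$. In the remaining interval, $v=0$, $\tilde v=O(\epsilon^4)$ and
$$\rho-\tilde\rho=2\epsilon^2\eta\,\big[\chi(x/\ell)-\chi(\epsilon x/\delta)\big]+O(\epsilon^3)$$
in $C^1$. Hence
$$D(0)\le C_0\epsilon^{3/2}\delta^{1/2}+C_\delta\epsilon^{5/2}, \tag{25}$$
and the first term is absent when $\epsilon\ell=\delta$.

*Parts (i) and (ii).* Fix $\delta$ and use the corrected ansatz of Lemma 1(b), with $A=A^\delta$ and $B=B^\delta$. By (21) and Lemma 3,
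$$\int_0^{T/\epsilon^3}\|\tilde U_t\|_\infty\,dt\le C+C_\delta\epsilon.$$
For small $\epsilon$, Gronwall's inequality applied to (24) gives
$$D(t)\le CD(0)+C_\delta\epsilon^{5/2},$$
with $C$ independent of $\delta$. The right side is below $d_0$, so by continuity the bound holds on all of $[0,T/\epsilon^3]$.

Next we compare (19) with (23). The correctors are $O(\epsilon^3\mathcal D)$. The difference $(R,K)-(\rho_{A,B},v_{A,B})$ is $O(\epsilon^4)$ and vanishes when $A=B=\pm\frac12$. It therefore decays rapidly, on the scale $1/\epsilon$, outside $|x|\le ct$. Altogether, (19) and (23) differ by at most $C_\delta\epsilon^{5/2}$ in both $L^2$ and $L^\infty$.

Taking $\delta=\epsilon\ell=1$ proves (ii). In case (i), (25) and Lemma 3 give
$$\limsup_{\epsilon\to0}\ \epsilon^{-3/2}\sup_{t\le T/\epsilon^3}\mathrm{Err}[A^0,B^0](t)\le C\delta^{1/2}.$$
Letting $\delta\to0$ proves (i).

*Part (iii).* We use (19) with the artificially widening profiles
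$$A=B=\chi(\xi/d)-\tfrac12,\qquad d=1+\Gamma\tau.$$
Here $\mathcal D\le C_\Gamma/d$, and $\mathcal D$ is supported on a set of $x$-measure at most $4d/\epsilon$. For small $\epsilon$, Lemma 1(a) and (24) give
$$\frac{d\sqrt{\mathcal E}}{d\tau}\le\frac{C_0}{d}\sqrt{\mathcal E}+C_\Gamma\epsilon^{3/2}d^{-1/2},$$
where $C_0$ does not depend on $\Gamma$. Choose $\Gamma=4C_0$. The integrating factor $d^{-1/4}$, together with (25) for $\delta=1$, yields $D\le C\epsilon^{3/2}d^{1/2}$.

If $T_0$ is small, this stays below $d_0$ for $t\le T_0\epsilon^{-6}$, which proves existence and the absence of zeros. Passing from (19) to (23) costs $O(\epsilon^{5/2}d^{1/2})$. Replacing both profiles by $S$ costs $O(\epsilon^{3/2}d^{1/2})$. This proves (iii). ∎

### B. Plateau, edge speeds and polarity

Part (iii) shows that the region $|x|<ct$ is filled, in the mean-square sense, by a plateau carrying the current
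$$J\simeq\tfrac12(\mu_--\mu_+)\sqrt{a/b}.$$
The relative error is $O(\epsilon)$ throughout $\epsilon^{-3}\le t\le T_0\epsilon^{-6}$.

Parts (i) and (ii) reduce the structure of the two fronts to the KdV step problem. Its large-time behavior was found by Gurevich and Pitaevskii [1]; see [23,24] for Riemann–Hilbert analyses. An expansive step opens into a rarefaction fan. A compressive step, across which the characteristic speed drops by $\Delta$, opens into a DSW. For $\alpha>0$, its solitonic and linear edges move at $-2\Delta/3$ and $\Delta$ relative to the characteristic speed behind it. The case $\alpha<0$ follows by reflection.

We apply these facts to (20), taking $\epsilon\to0$ first and then $\tau\to\infty$. For the lattices of Proposition 1, $\beta>0$, so $B$ is a rarefaction wave and $A$ is a DSW. The rarefaction has edge speeds $-c-\frac12\epsilon^2(\gamma\pm\beta)$. The edge speeds of the DSW are
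$$s_{\rm sol}=c-\epsilon^2\Big(\frac\gamma2+\frac\beta6\operatorname{sgn}\alpha\Big),\qquad s_{\rm lin}=c-\epsilon^2\Big(\frac\gamma2-\frac{3\beta}{2}\operatorname{sgn}\alpha\Big). \tag{26}$$
The solitonic edge is dark and trailing when $\alpha>0$. It is bright and leading when $\alpha<0$.

For $V=V_0\sin^2x$, Proposition 2 determines the polarity in two regimes.

- **Shallow lattices.** If $V_0$ is small, then $\alpha>0$ for every $\mu>\nu$. Indeed, both parts of Proposition 2 are uniform for $0\le V_0\le1$. On the remaining compact range of $\mu$, positivity follows by continuity from $V_0=0$.
- **Deep lattices.** There is an absolute constant $C$ such that, for all large $V_0$,
$$\begin{array}{ll}\alpha>0\ \ \text{(dark)}&\text{for }\mu\text{ close to }\nu,\\ \alpha<0\ \ \text{(bright)}&\text{for }CV_0\le\mu\le V_0^2/16-CV_0,\\ \alpha>0\ \ \text{(dark)}&\text{for }\mu\ge V_0^2/16+CV_0.\end{array}$$

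For comparison, expanding the DNLS dispersion relation of [5] about a rest state gives
$$\Big(\frac{\alpha}{c}\Big)_{\rm DNLS}=\frac{L^2}{24}\Big(\frac{6|\hat\omega_1|}{w_{11}N}-1\Big).$$
Here $\hat\omega_1$ is the hopping coefficient, $w_{11}$ the on-site nonlinearity and $N$ the mass per site. This expression changes sign exactly once, a transition already studied for the DNLS [6,7]. The return to dark polarity near $\mu=V_0^2/16$ lies outside that model.

## V. Conclusions and scope for future work

We have proved that weak dam breaks in the periodic NLS equation are governed by the two KdV equations (20), at any lattice depth and for the sharp data introduced in [5]. The speeds and the polarity of the resulting waves follow from a single eigenmode through (10), (16) and (26), with no time integration.

The result concerns weak jumps. The admissible size of $\epsilon$ depends on $V$, $\mu$ and $T$, and part (i) of Theorem 1 gives no rate. The traveling DSWs, modulational breakdown and breathing fronts that [5] found at larger jumps are not covered. At the zeros of $\alpha$, only part (iii) applies. Continuing (13) to fifth order there should lead to a Kawahara equation, and Lemma 2 remains available for an attempt to justify it.

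## Appendix: Proof of Lemma 3

The proof combines Kato's smoothing estimate [25] with the scaling vector field and a cubic correction of the energy. The last two tools were used for small localized KdV solutions in [26]. Notation here is local, and all constants are independent of $\delta$.

Rescale time, reflect $\xi$ if necessary, make an affine change of the unknown, and pass to a moving frame. Each equation in (20) becomes
$$q_\tau+\lambda qq_\xi+q_{\xi\xi\xi}=0,\qquad q(\xi,0)=\Phi(\xi/\delta).$$
Here $\lambda$ is real, and $\Phi$ is smooth, with $\Phi=0$ for $\xi\le-1$ and $\Phi=1$ for $\xi\ge1$. The Schwartz function $z=q-\Phi$ satisfies
$$z_\tau+z_{\xi\xi\xi}+\lambda zz_\xi=f:=-\lambda(\Phi z)_\xi-\Phi'''-\lambda\Phi\Phi'. \tag{A1}$$

*Step 1: bounds in $L^2$.* Multiplying (A1) by $z$ gives $\frac d{d\tau}\|z\|^2\le C(1+\|z\|^2)$. Thus $\|z\|\le C$ on $[0,T]$.

Let $\theta$ be a smooth cutoff equal to $0$ on $(-\infty,-2]$ and $1$ on $[-1,\infty)$. Put $\omega=\int_{-\infty}^\xi\theta^2$ and $N(\tau)=\|\theta z_\xi\|$. Then
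$$\frac d{d\tau}\int\omega z^2+3N^2=\int\big(\omega'''+\lambda\omega'\Phi-\lambda\omega\Phi'\big)z^2+\frac{2\lambda}3\int\theta^2z^3-2\int\omega z\,(\Phi'''+\lambda\Phi\Phi').$$
The right side is at most $C(1+\|\theta z\|_\infty)\le C(1+N)^{1/2}$. Since $z(\cdot,0)$ is bounded and supported in $[-1,1]$, we obtain $\int_0^TN^2\,d\tau\le C$. In particular, $f$ is bounded in $L^2([0,T]\times\mathbb R)$.

*Step 2: a Strichartz bound.* Let $X^r$ be the space with norm $\|(1+|\varpi-\kappa^3|)^r\hat z(\kappa,\varpi)\|_{L^2}$. By the bilinear and Strichartz estimates of [27], there are exponents $\frac12<r<r'<1$ such that
$$\|(z_1z_2)_\xi\|_{X^{r'-1}}\le C\|z_1\|_{X^r}\|z_2\|_{X^r},\qquad\|z\|_{L^6_\tau L^\infty_\xi}\le C\|z\|_{X^r}.$$
Regard $f$ as a given forcing in $L^2\subset X^{r'-1}$. The standard contraction argument then bounds the solution of (A1) in $X^r$, on time intervals whose length depends only on $\sup\|z\|$ and the norm of $f$. By uniqueness, that solution is $z$. Step 1 lets us cover $[0,T]$ by a bounded number of such intervals, so
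$$\int_0^T\|q\|_\infty^6\,d\tau\le C. \tag{A2}$$

*Step 3: the scaling field.* The Schwartz function $Y=\xi q_\xi+3\tau q_\tau$ satisfies
$$Y_\tau+Y_{\xi\xi\xi}+\lambda(qY)_\xi=-\lambda(q^2)_\xi.$$
Hence $\int Y\,d\xi=y_0-\lambda\tau$, with $y_0=O(\delta)$. The function $W=\int_{-\infty}^\xi Y-(y_0-\lambda\tau)\Phi$ is also Schwartz, and it solves
$$W_\tau+W_{\xi\xi\xi}+\lambda qW_\xi=k:=-\lambda(q^2-\Phi)-(y_0-\lambda\tau)(\Phi'''+\lambda q\Phi').$$
Initially, $Y=(\xi/\delta)\Phi'(\xi/\delta)$ is bounded and supported in $[-\delta,\delta]$. Thus $\|W(0)\|_{H^1}\le C$.

Writing $q=z+\Phi$ and using $\|q\|_\infty\ge1$, we find
$$\|qq_\xi\|\le C(1+N+\|q_\xi\|_\infty),\qquad\|k\|_{H^1}\le C(\|q\|_\infty+N+\|q_\xi\|_\infty). \tag{A3}$$
Integration by parts gives
$$\begin{aligned}\frac d{d\tau}\int W_\xi^2&=-\lambda\int q_\xi W_\xi^2+2\int W_\xi k_\xi,\\ \frac d{d\tau}\int qW^2&=-3\int q_\xi W_\xi^2-\lambda\int q^2WW_\xi+2\int qWk,\\ \frac d{d\tau}\int W^2&=-2\lambda\int qWW_\xi+2\int Wk.\end{aligned}$$

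Define
$$E=1+\int\Big(W_\xi^2-\frac\lambda3qW^2+\Gamma W^2\Big)d\xi.$$
Since $|\int zW^2|\le C\|W\|^{3/2}\|W_\xi\|^{1/2}$, a large constant $\Gamma$ makes $E$ comparable to $1+\|W\|_{H^1}^2$. The terms containing $q_\xi W_\xi^2$ cancel in $dE/d\tau$. Also, $\|qW\|\le C\|W\|_{H^1}$. Therefore
$$\frac{dE}{d\tau}\le C\|q\|_\infty^2E+C\|k\|_{H^1}\sqrt E. \tag{A4}$$

*Step 4: a pointwise inequality.* Let $\Lambda=\xi\partial_\xi-3\tau\partial_\xi^3$. We claim that for every $\varsigma>0$ and every Schwartz function $z$,
$$\|z_\xi\|_\infty\le\tau^{-1/2}\big(\varsigma\|\Lambda z\|+C_\varsigma\|z\|\big). \tag{A5}$$
By scaling, we may take $3\tau=1$. Write $z=\mathrm{Ai}*\phi$. Convolution with $\mathrm{Ai}$ is unitary and $\mathrm{Ai}''(\xi)=\xi\,\mathrm{Ai}(\xi)$, so $\|\phi\|=\|z\|$ and $\|y\phi'(y)\|=\|\Lambda z\|$. We use the bounds $|\mathrm{Ai}(\xi)|\le C(1+|\xi|)^{-1/4}$ and $|\mathrm{Ai}'(\xi)|\le C(1+|\xi|)^{1/4}$.

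Split $z_\xi=\int\mathrm{Ai}(\xi-y)\phi'(y)\,dy$ with a smooth cutoff at $|y|\sim\varrho:=R(1+|\xi|)^{-1/2}$, where $R\ge1$. After an integration by parts, the inner piece is at most
$$C_R\big[\varrho^{1/2}(1+|\xi|)^{1/4}+\varrho^{-1/2}(1+|\xi|)^{-1/4}\big]\|\phi\|\le C_R'\|z\|.$$
For the outer piece, treating $|\xi-y|\ge|\xi|/2$ and $|\xi-y|<|\xi|/2$ separately gives
$$\int_{|y|>\varrho}\frac{\mathrm{Ai}(\xi-y)^2}{y^2}\,dy\le\frac{C}{\varrho\,(1+|\xi|)^{1/2}}=\frac CR.$$
By the Cauchy–Schwarz inequality, that piece is at most $CR^{-1/2}\|\Lambda z\|$. Taking $R$ large proves (A5).

*Step 5: conclusion.* We have $\Lambda z=Y+3\lambda\tau qq_\xi-\xi\Phi'+3\tau\Phi'''$. By (A3),
$$\|\Lambda z\|\le C\sqrt E+C\tau(N+\|q_\xi\|_\infty).$$
Insert this into (A5), with $\varsigma$ small enough, depending on $T$, to absorb the last term. This gives
$$\|q_\xi\|_\infty\le C\big(\tau^{-1/2}\sqrt E+N\big). \tag{A6}$$
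Equations (A3), (A4) and (A6) now imply
$$\frac{dE}{d\tau}\le C\big(\tau^{-1/2}+N+\|q\|_\infty^2\big)E.$$
By Step 1 and (A2), the coefficient has a bounded integral over $[0,T]$. Hence $E\le C$, and (A6) gives $\int_0^T\|q_\xi\|_\infty\,d\tau\le C$.

Finally, two solutions with $\delta'\le\delta$ satisfy
$$\frac d{d\tau}\|q^\delta-q^{\delta'}\|^2\le C\big(\|q^\delta_\xi\|_\infty+\|q^{\delta'}_\xi\|_\infty\big)\|q^\delta-q^{\delta'}\|^2,$$
and their initial distance is $O(\delta^{1/2})$. Thus $q^\delta-\Phi$ converges in $C([0,T];L^2)$ at the rate $\delta^{1/2}$. The limit $q^0$ solves the KdV equation with Heaviside data. ∎
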